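# Minimum Spanning Tree Range Queries and Related Problems in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A range-aggregate query asks for the value of a function on the points of a set $P\subset\mathbb R^d$ that lie in a query range. In high dimensions, Huang and Xu answered such queries for the farthest point and the minimum enclosing ball. For the weight of the minimum spanning tree (MST), the known data structure has a query time exponential in $d$.

We solve the MST problem in every dimension. Let $\gamma$ be the fuzziness of the range and $\epsilon$ the relative error of the weight. For some $\eta=\Omega(\gamma^2)$, we build in $\tilde O(dn+n^{2-\eta})$ time a data structure of size $\tilde O(n+d)$ that answers a ball query of any center and radius in $\tilde O(d+n^{1-\eta})$ time. The hidden factors are polynomial in $\log n$ and $1/\epsilon$. Thus the space is near-linear and no exponent depends on $\epsilon$.

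The result rests on two techniques. The first writes any fuzzy ball as one of a few precomputed sets plus a sublinear list of corrections. The second estimates the number of connected components of a dense graph after a large batch of vertex insertions and deletions, although a single change can alter that number completely. The first technique also gives sublinear fixed-radius queries for every aggregate that is stable under single-point changes and has a near-linear-time estimator.

## 1 Introduction

In range searching, a set $P$ of $n$ points is pre-processed so that the points in a query range can be counted or reported quickly. A *range-aggregate* query asks instead about the structure of those points. The standard examples are the diameter, the minimum enclosing ball (MEB) and the minimum spanning tree.

Huang and Xu [14] gave the first high-dimensional results for such queries, for the farthest point and the MEB. They proposed to develop general methods for other aggregates. Their reduction from the MEB to farthest points uses the fact that a constant number of points approximately determine the MEB. The MST has no such summary, and its weight is not monotone under insertions. In this paper we show that it nevertheless admits sublinear queries in near-linear space.

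We write $\mathcal B(q,r)$ for the closed ball with center $q$ and radius $r>0$, and $B(y)$ for the ball $B$ scaled by $y$ about its center. We write $\mathrm{mst}(X)$ for the weight of the Euclidean MST of $X$, which is $0$ if $|X|\le1$.

**Definition 1 (Approximate MST weight (AMST)).** A number $W$ is an $(\epsilon,\gamma)$-AMST of $P$ in a ball $B$ if there is a set $P'$ such that (1) $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$, and (2) $|W-\mathrm{mst}(P')|\le\epsilon\cdot\mathrm{mst}(P')$.

Throughout, $0<\gamma\le1$ is a constant and $0<\epsilon\le 1/8$ is arbitrary. The notation $\tilde O$ hides constants depending on $\gamma$, and a polynomial of fixed degree in $\log n$ and $1/\epsilon$. Queries are chosen independently of the random choices of the data structure. Our main theorem is the following.

**Theorem 2.** *There is an absolute constant $c>0$ such that the following holds with $\eta=c\gamma^2$. Any set $P$ of $n$ points in $\mathbb R^d$ can be pre-processed in $\tilde O(dn+n^{2-\eta})$ time into a data structure of size $\tilde O(n+d)$. Given any ball $B$, the data structure returns an $(\epsilon,\gamma)$-AMST of $P$ in $B$ in $\tilde O(d+n^{1-\eta})$ time, with probability at least $1-1/n$.*

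*Note: Since $\eta$ is independent of $\epsilon$, the query time stays sublinear even for $\epsilon=n^{-c'\gamma^2}$, where $c'>0$ is a small constant. For farthest points, subquadratic pre-processing and sublinear queries with exponents independent of $\epsilon$ would refute the Orthogonal Vectors conjecture [6].*

*As for $\gamma$, an AMST query decides approximate ball emptiness, once each point is given a very close twin. The exponent $1-\Theta(\gamma^2)$ has the same form as the optimal hashing bound for that problem in near-linear space [1]. Our constant $c$ is very small, and we have not optimized it.*

Theorem 2 also estimates the shortest tour and the Steiner tree of the points in the range within a factor of $2+O(\epsilon)$. For a class of simpler aggregates we obtain a black-box result. Call $F$ *stable* if $|F(X\cup\{p\})-F(X)|\le1$ for all $X$ and $p$.

**Theorem 3.** *Let $F$ be stable and $\alpha\ge1$. Suppose that for any $m$-point set $X$, a value in $[F(X)/\alpha-\epsilon m,\ F(X)+\epsilon m]$ can be computed with high probability in time $T(m)\ge m$, where $T$ is nondecreasing. Then, for any fixed radius, there is a data structure with size $\tilde O(dn)$, pre-processing time $\tilde O(dn+n^{1/20}T(n))$ and query time $\tilde O(dn^{1-\eta})+T(\tilde O(n^{1-\eta}))$. With high probability it returns a value in $[F(P')/\alpha-3\epsilon|P'|,\ F(P')+3\epsilon|P'|]$ for some $P'$ with $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$.*

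Our data structure returns the weight of the tree and not its edges. We do not resolve the $(1+\epsilon)$-approximate diameter query, for which near-linear space with sublinear query time remains open.

**Our Method:** A *correction scheme* replaces the query ball by a precomputed set and an explicit list of $\tilde O(n^{1-\Omega(\gamma^2)})$ changes. This suffices for stable aggregates. The MST is far from stable: $m$ orthonormal vectors have weight $\sqrt2(m-1)$, and adding the origin lowers the weight to $m$. We handle this with a *component counting scheme*. It removes a small set of vertices from a graph, after which most small components that can arise from a batch of changes are known in advance. This scheme uses exact distance comparisons, which is why $\epsilon$ stays out of the exponents.

**Related Work:** Arya, Mount and Park [2] introduced approximate MST range queries. They achieve linear space and query time $O(\log n+(\epsilon\gamma)^{-d-O(1)})$ in fixed dimension. The high-dimensional structures of [14] have size $\tilde O(dn^{1+\rho})$ and query time $\tilde O(dn^\rho)$, where $\rho$ depends on both $\epsilon$ and $\gamma$ and tends to $1$ with their decrease. Kalavas and Psarros [16] recently studied fuzzy range counting in near-linear space. Their query time is sublinear when the fuzzy region holds sublinearly many points. The MST weight of an entire input has been estimated using range counting oracles [11] and conditional sampling [12]. To our knowledge, Theorem 2 is the first result for MST range queries in high dimensions with subquadratic space and sublinear query time.

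Several of our ingredients are known. Expressing the MST weight through component counts, and sampling those counts, is due to Chazelle, Rubinfeld and Trevisan [5], and to Czumaj and Sohler [9] for metrics. Our bit sketches follow [17, 10], and scanning the buckets of a short sketch appears in [16]. Our partitions use the shifted grids of Chan [4], in the manner of consistent hashing [8]. The passage from one radius to all radii follows the multi-scale idea of [13, 14].

### 1.1 Overview of the Main Ideas

We first fix the radius of the query and allow a small additive error. We call this the *constrained* problem. It reduces to counting components in a few graphs, whose vertices are small clusters of points.

A sketch of the query center with $\frac1{20}\log_2 n$ bits selects one of $n^{1/20}$ sets $S$. This set misclassifies a polynomially small fraction of the vertices, and further independent sketches find the mistakes. If $S$ is small, we list the range and estimate its components directly.

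If $S$ is large, we cannot afford to scan it even once, so its small components must be explored during pre-processing. The difficulty is that a vertex may have a huge number of neighbors in $S$, all but a few of which the query deletes. We show that after setting aside a small set of vertices, this happens to few vertices, whatever the query deletes. Most small components are then components of a fixed low-degree graph. We store a sample of them and check each one against the corrections.

A multi-scale construction finally removes the additive error and the restriction on the radius, with no dependence on the spread of $P$.

**Conventions.** We use the real RAM with the floor, logarithm and bit operations that are standard for compressed quadtrees [13]. "With high probability" (w.h.p.) means with probability $1-n^{-C}$ for a constant $C$ of our choice. We may assume $\epsilon\ge1/n$, since otherwise a brute-force query meets the bounds.

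A Johnson–Lindenstrauss map [15] preserves w.h.p. all distances among $P$ and the query center within a factor of $1\pm\min(\epsilon,\gamma)/10$. It takes $\tilde O(d)$ space and $\tilde O(d)$ time per point. After dividing $\epsilon$ and $\gamma$ by constants, we may therefore assume **$d=\tilde O(1)$ in Sections 2–4**.

## 2 Constrained AMST Query

The main result of this section is the following lemma.

**Lemma 4.** *Let $Q$ be a set of $m\le n$ points, and let $0<\zeta\le r$ with $r/\zeta\le n^{O(1)}$. For some $\eta=\Omega(\gamma^2)$, there is a data structure with size $\tilde O(m)$, pre-processing time $\tilde O(m^{2-\eta})$ and query time $\tilde O(m^{1-\eta})$ that has the following property. Given $q$, w.h.p. it determines a set $Q'$ with*
$$Q\cap\mathcal B(q,r)\subseteq Q'\subseteq Q\cap\mathcal B(q,(1+\gamma)r).$$
*It either reports that $Q'$ is empty, or returns a point of $Q'$ and a number $W$ with $|W-\mathrm{mst}(Q')|\le\epsilon\,\mathrm{mst}(Q')+\zeta$.*

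We need three tools. The first is proved in the appendix.

**Lemma 5.** *For each $\lambda>0$ there is a partition $\Pi_\lambda$ of $\mathbb R^d$ into classes of diameter at most $\lambda$, such that the class of a point can be computed in $O(d^2)$ time. For $\lambda\le\lambda_0$, every finite set $Y$ meets at most $\Phi\cdot(1+\mathrm{mst}(Y)/\lambda)$ classes of the common refinement of $\Pi_\lambda$ and $\Pi_{\lambda_0}$, where $\Phi=2(d+1)^3\sqrt d$.*

The second tool is the correction scheme (Section 2.1).

**Lemma 6.** *Let $V$ be a set of $N\le n^{O(1)}$ items, each with a key $y(v)\in\mathbb R^d$, and let $r>0$. In $\tilde O(N)$ time and space we can build a structure that represents a family $\mathcal S$ of $\tilde O(N^{1/20})$ subsets of $V$. Items with equal keys lie in the same members of $\mathcal S$. There is a bound $K=\tilde O(N^{1-\eta_0})$, with $K\le N$ and $\eta_0=\Omega(\gamma^2)$, such that the following holds. Given $q$, w.h.p. the structure returns in $\tilde O(K)$ time the name of a set $S\in\mathcal S$ and the lists*
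$$S^-=\{v\in S:\|y(v)-q\|>(1+\gamma)r\},\qquad S^+=\{v\in V\setminus S:\|y(v)-q\|\le r\},$$
*and $|S^-|+|S^+|\le K$. Moreover, any requested number $j\le |S|$ of items of $S$ can be listed in $\tilde O(j+N^{1/20})$ time.*

The third tool is the component counting scheme (Section 2.2). We write $\mathrm{cc}(G)$ for the number of connected components of $G$.

**Lemma 7.** *Let $G$ be a graph on at most $N\le n^{O(1)}$ vertices in which adjacency can be tested in $\tilde O(1)$ time. Let $\mathcal S$ be a family of $\tilde O(N^{1/20})$ vertex sets, each of which can be listed in $\tilde O(|S|+N^{1/20})$ time. Let $1\le K\le N$, let $0<\theta<1$ with $1/\theta=\tilde O(1)$, and let $\nu>0$ be any constant. In $\tilde O(N^{1+\nu}\sqrt{KN})$ time we can compute $\tilde O(1)$ words for each member of $\mathcal S$, which support the following query.*

*The query gives $S\in\mathcal S$, a list $S^-\subseteq S$, and a list $S^+$ of vertices outside $S$, with $|S^-|+|S^+|\le K$. For $U=(S\setminus S^-)\cup S^+$, the answer is w.h.p. within $\theta|U|$ of $\mathrm{cc}(G[U])$, and it is found in $\tilde O(\sqrt{KN})$ time.*

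The following algorithms combine these tools.

> **Algorithm 1: Build-CAMST$(Q;r,\zeta)$**
>
> 1. Let $\mathcal T$ consist of the thresholds $t_j=(1+\epsilon)^j\zeta/n$, from $j=0$ up to the first $j$ with $t_j\ge4r$. Let $\lambda_0=\gamma r/4$ and $\lambda(t)=\min(\epsilon t,\lambda_0)$.
> 2. Call the nonempty classes of $\Pi_{\lambda_0}$ on $Q$ *top classes*. For $t\in\mathcal T$, let $V_t$ consist of the nonempty classes on $Q$ of the common refinement of $\Pi_{\lambda(t)}$ and $\Pi_{\lambda_0}$. Choose a representative point in every class.
> 3. Let $G_t$ be the graph on $V_t$ that joins two classes if their representatives are within distance $t$.
> 4. Let $V$ be the disjoint union of the sets $V_t$. The key of a class is the representative of the top class containing it. Apply Lemma 6 to $V$, with radius $(1+\gamma/4)r$ and fuzziness $\gamma/4$.
> 5. For each $t$, apply Lemma 7 to $G_t$ and $\{S\cap V_t:S\in\mathcal S\}$, with $N=|V|$ and $\theta=\epsilon\gamma/(80|\mathcal T|\Phi)$.

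> **Algorithm 2: Query-CAMST$(q)$**
>
> 1. Obtain $S,S^-,S^+$ from Lemma 6. They define $U=(S\setminus S^-)\cup S^+$ and $U_t=U\cap V_t$.
> 2. Look for an item of $U$ in $S^+$ and among the first $K+1$ items of $S$. If there is none, report "empty".
> 3. For each $t$, estimate $c_t=\mathrm{cc}(G_t[U_t])$ by Lemma 7, and round the estimate to the nearest integer $\hat c_t$.
> 4. Return the representative of the item found in Step 2, and $W=\sum_{t\in\mathcal T}\epsilon t\,(\hat c_t-1)$.

**Proof of Lemma 4.** Whether an item lies in $U$ depends only on its key. Hence there is one union $Q'$ of top classes such that, for every $t$, $U_t$ consists of the classes contained in $Q'$. A point of $\mathcal B(q,r)$ has its key within $(1+\gamma/4)r$ of $q$, so it lies in $Q'$. A point of $Q'$ is within $(1+\gamma/4)^2r+\gamma r/4\le(1+\gamma)r$ of $q$. Step 2 is correct because $|S^-|\le K$.

Assume that $Q'$ is nonempty, and put $M=\mathrm{mst}(Q')$. Let $c(t)$ be the number of components of the graph on $Q'$ that joins points within distance $t$. By Kruskal's algorithm, $M=\int_0^\infty(c(t)-1)\,dt$. The classes in $V_t$ have diameter at most $\epsilon t$, so
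$$c(t)\le c_t\le c((1-2\epsilon)t).$$

Let $\Sigma=\sum_{t\in\mathcal T}\epsilon t(c_t-1)$. The term of $t_j$ is at least the integral of $c-1$ over $[t_j,(1+\epsilon)t_j]$. The integral over $[0,t_0]$ is at most $nt_0=\zeta$, and $c(t)=1$ for $t\ge4r$. Thus $\Sigma\ge M-\zeta$.

The term of $t_j$ is also at most $\frac{1+\epsilon}{1-2\epsilon}$ times the integral of $c-1$ over $[(1-2\epsilon)t_j/(1+\epsilon),\,(1-2\epsilon)t_j]$. These intervals have disjoint interiors, so $\Sigma\le(1+4\epsilon)M$.

We now bound the estimation error. If $\theta|U_t|<1/2$, then $\hat c_t=c_t$. Otherwise $|\hat c_t-c_t|\le2\theta|U_t|$. In this case $|U_t|\ge2\Phi$, so Lemma 5 gives $|U_t|\le2\Phi M/\lambda(t)$. Since $t\le5r$, we have $\lambda(t)\ge\epsilon\gamma t/20$. Therefore
$$|W-\Sigma|\le\sum_{t\in\mathcal T}\epsilon t\cdot\frac{4\theta\Phi M}{\lambda(t)}\le\frac{80|\mathcal T|\theta\Phi}{\gamma}M=\epsilon M.$$
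Altogether $|W-M|\le5\epsilon M+\zeta$, and we replace $\epsilon$ by $\epsilon/5$.

For the complexity, $|\mathcal T|=O(\epsilon^{-1}\log n)$ and $N=\tilde O(m)$. We keep the buckets of Lemma 6 sorted by $t$, so that $S\cap V_t$ can be listed as Lemma 7 requires. With $\nu=\eta_0/4$, the size is $\tilde O(m)$, the pre-processing time is $\tilde O(m^{2-\eta_0/4})$ and the query time is $\tilde O(m^{1-\eta_0/2})$. Take $\eta=\eta_0/4$. ∎

### 2.1 The Correction Scheme

Let $g$ be a standard Gaussian vector and let $b$ be uniform in $[0,2r)$. Define the random bit $f(x)=\lfloor(\langle g,x\rangle+b)/r\rfloor \bmod 2$. The following claim is proved in the appendix.

**Claim 8.** *If $\|x-x'\|=sr$, then $\Pr[f(x)\ne f(x')]=\varphi(s)$, where $\varphi$ is increasing and $\varphi'\ge\kappa:=4e^{-2\pi^2}$ on $[1,2]$.*

**High level idea:** One sketch selects $S$, using a threshold in the middle of the fuzzy region. A second sketch, with a threshold near the inner boundary, accepts most items that must be included. An item accepted by the second sketch and rejected by the first is rare, whatever its distance from $q$. So we can afford to inspect all such items. The outer boundary is treated in the same way.

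**Proof of Lemma 6.** A *sketch* $\sigma$ is a concatenation of $k=\lfloor\frac1{20}\log_2N\rfloor$ independent copies of $f$. For $a\in[\gamma/8,7\gamma/8]$, define
$$S_\sigma(a)=\{v\in V:\ \sigma(y(v))\text{ and }\sigma(q)\text{ differ in at most }k\varphi(1+a)\text{ bits}\}.$$
Let $s(v)=\|y(v)-q\|/r$ and $\beta=\exp(-k\kappa^2\gamma^2/32)$. Claim 8 and Hoeffding's inequality give
$$\begin{aligned}s(v)\le1+a-\gamma/8&\ \Longrightarrow\ \Pr[v\notin S_\sigma(a)]\le\beta,\\ s(v)\ge1+a+\gamma/8&\ \Longrightarrow\ \Pr[v\in S_\sigma(a)]\le\beta.\end{aligned}\tag{1}$$
We have $N^{-0.1}\le\beta\le2N^{-\eta_0}$ for $\eta_0=\kappa^2\gamma^2/640$. If $\beta>1/2$, then $N$ is bounded by a constant depending on $\gamma$. In that case we take $\mathcal S=\{V\}$ and scan all items.

Otherwise, draw independent sketches $\sigma_0,\sigma_1,\dots,\sigma_L$, with $L=O(\log n)$. For each $i\ge1$, put the items into buckets according to the pair $(\sigma_0(y(v)),\sigma_i(y(v)))$. Also bucket them according to $\sigma_0(y(v))$ alone.

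Given $q$, let $S=S_{\sigma_0}(\gamma/2)$. This set is determined by the $k$ bits $\sigma_0(q)$, so there are at most $N^{1/20}$ possibilities. It is a union of $\sigma_0$-buckets, which gives the listing bound. For $i=1,\dots,L$ we enumerate
$$E_i=\big(S_{\sigma_i}(\gamma/8)\setminus S\big)\ \cup\ \big(S\setminus S_{\sigma_i}(7\gamma/8)\big).$$
This is a union of some of the at most $N^{1/10}$ buckets of table $i$. We test each enumerated item for membership in $S^-$ or $S^+$ by computing its distance from $q$.

*The lists are short.* If $s(v)\le1+\gamma/4$, then $v\notin S$ with probability at most $\beta$. If $s(v)>1+\gamma/4$, then $v\in S_{\sigma_i}(\gamma/8)$ with probability at most $\beta$. So every item lies in the first part of $E_i$ with probability at most $\beta$. Splitting at $1+3\gamma/4$ gives the same bound for the second part. Hence $\mathbb E\sum_i|E_i|\le2L\beta N$. We give up if this sum exceeds $4L\beta N$, which happens with probability at most $1/2$.

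*The lists are complete.* Fix $\sigma_0$. By (1), each item of $S^+\cup S^-$ lies in $E_i$ with probability at least $1/2$, independently for each $i$. So some such item is missed with probability at most $N2^{-L}$.

We build $O(\log n)$ independent copies and use the first one that does not give up. The family $\mathcal S$ is the union of the families of all copies, and $K=\min(N,\lceil4L\beta N\rceil)$. ∎

### 2.2 The Component Counting Scheme

We now prove Lemma 7. Set
$$\theta_0=\frac{\theta}{25},\qquad J=\Big\lceil\frac1{\theta_0}\Big\rceil,\qquad h=\Big\lceil\frac{4K}{\theta_0}\Big\rceil,\qquad x=\Big\lceil\frac{h(1+\log_2N)}{\theta_0}\Big\rceil,\qquad s_0=\max\Big\{\sqrt{KN},\ \frac{x+5JK}{\theta_0}\Big\}.$$
Note that $x=\tilde O(K)$ and $s_0=\tilde O(\sqrt{KN})$. Call $S\in\mathcal S$ *large* if $|S|\ge s_0$.

If the queried set is not large, we list $U$ and use the estimator of [5]. We sample $O(J^2\log n)$ vertices of $U$ and explore the component of each, by scanning $U$, until $J+1$ vertices have been seen. A sample scores $1/|C|$ if its component $C$ has at most $J$ vertices, and $0$ otherwise. We return $|U|$ times the mean score. There are at most $|U|/J$ larger components, so w.h.p. the error is at most $2\theta_0|U|$. The time is $\tilde O(s_0)$.

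From now on $S$ is large. For $X\subseteq S$ and $v\in S$, let $\Gamma_X(v)$ be the set of neighbors of $v$ in $S\setminus X$. For $Z\subseteq S$, call $v$ *$(X,Z)$-weak* if $\Gamma_X(v)$ is nonempty and more than $3/4$ of it lies in $Z$. The key step is the following.

**Lemma 9.** *In total time $\tilde O(N^{1+\nu}\sqrt{KN})$ we can compute, for every large $S\in\mathcal S$, a set $X\subseteq S$ with $|X|\le x$ such that w.h.p. the following holds. For every $Z\subseteq S$ with $|Z|\le K$, at most $10\theta_0|S|$ vertices of $S$ are $(X,Z)$-weak.*

Let $R$ contain each vertex of $G$ independently with probability
$$p=\min\Big\{1,\ \frac{C_1(x+K)\log n}{\theta_0s_0}\Big\},$$
where $C_1$ is a large constant. W.h.p. $|R|=\tilde O(\sqrt{KN})$. The same sample serves all sets $S$. Write $R_S=R\cap S$.

> **Algorithm 3: Set-Aside$(S)$**
>
> 1. Let $X=\emptyset$.
> 2. For $w\in S\setminus X$, let $\mathrm{load}(w)$ be the sum of $1/|\Gamma_X(v)|$ over all $v\in R_S$ with $w\in\Gamma_X(v)$. Let $T$ consist of the $h$ vertices of largest load, or of all vertices of $S\setminus X$ if there are fewer.
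> 3. Call $v\in R_S$ *halved* if $\Gamma_X(v)$ is nonempty and at least half of it lies in $T$.
> 4. If more than $\theta_0|R_S|$ vertices are halved, add $T$ to $X$ and go to Step 2. Otherwise return $X$.

**Proof of Lemma 9.** *Size.* Among the rounds that enlarge $X$, each vertex is halved at most $1+\log_2N$ times. So there are at most $(1+\log_2N)/\theta_0$ such rounds, and $|X|\le x$.

*Weak vertices in the sample.* Consider the last round. The loads sum to at most $|R_S|$, so every vertex of $S\setminus(X\cup T)$ has load at most $|R_S|/h$. Let $|Z|\le K$. If $v\in R_S$ is $(X,Z)$-weak and not halved, then more than a quarter of $\Gamma_X(v)$ lies in $Z\setminus T$. On the other hand,
$$\sum_{v\in R_S,\ \Gamma_X(v)\neq\emptyset}\frac{|\Gamma_X(v)\cap(Z\setminus T)|}{|\Gamma_X(v)|}=\sum_{w\in Z\setminus(X\cup T)}\mathrm{load}(w)\le\frac{K|R_S|}{h}\le\frac{\theta_0|R_S|}{4}.$$
So there are at most $\theta_0|R_S|$ such vertices. Adding the halved vertices, $R_S$ contains at most $2\theta_0|R_S|$ weak vertices. W.h.p. $|R_S|\le2p|S|$ for all large $S$, so this number is at most $4\theta_0p|S|$.

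*Weak vertices in $S$.* If $p=1$, we are done. Otherwise, fix any triple $(S,X,Z)$ with $S$ large, $|X|\le x$ and $|Z|\le K$ that has more than $10\theta_0|S|$ weak vertices. By the Chernoff bound, fewer than $5\theta_0p|S|$ of them lie in $R$ with probability at most
$$\exp(-\theta_0p|S|)\le\exp(-C_1(x+K)\log n).$$
There are at most $|\mathcal S|(N+1)^{x+K}=n^{O(x+K)}$ triples. So w.h.p. this happens for none of them. In particular, the set $X$ that we compute has at most $10\theta_0|S|$ weak vertices for every $Z$.

*Time.* We run Algorithm 3 for all sets $S$ in parallel, in $\tilde O(1)$ rounds. Let $A$ be the adjacency matrix between $R$ and all vertices, which takes $\tilde O(|R|N)$ time to compute. Each round needs three matrix products, in which the second factor has one column for each $S$:

- The sizes $|\Gamma_X(v)|$ come from $A$ times the indicator vectors of the sets $S\setminus X$.
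- The loads come from $A^{\top}$ times the vectors with entry $1/|\Gamma_X(v)|$ at each $v\in R_S$ with $\Gamma_X(v)\ne\emptyset$, and $0$ elsewhere.
- The sizes $|\Gamma_X(v)\cap T|$ come from $A$ times the indicator vectors of the sets $T$.

By Coppersmith's theorem [7] and the symmetry of the rectangular matrix multiplication exponent, a $b\times b$ matrix can be multiplied by a $b\times b^{0.1}$ matrix in $O(b^{2+\nu})$ operations. Take $b=\lceil\sqrt N\rceil$. Cut $A$ into $b\times b$ blocks, and cut the columns of the second factor into $\tilde O(1)$ groups of at most $b^{0.1}$. Each product then costs $\tilde O(N^{1+\nu}\sqrt{KN})$. The remaining work is $\tilde O(N|\mathcal S|)$. ∎

**Proof of Lemma 7.** Fix a large $S$ and its set $X$. Call $v\in S\setminus X$ *light* if $|\Gamma_X(v)|<4J$. A *candidate* is a component, with at most $J$ vertices, of the subgraph induced by the light vertices. Candidates are pairwise disjoint and do not depend on the query. Call a candidate *valid* if it is a component of $G[U]$.

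*Almost all components are valid candidates.* Let $Y$ be a component of $G[U]$ that is not a candidate. We assign it to the first case that applies.

1. $|Y|>J$. There are at most $\theta_0|U|$ such components.
2. $Y$ meets $S^+\cup X$. There are at most $K+x$ such components.
3. $Y$ contains a vertex $v$ that is not light. All of $\Gamma_X(v)\setminus S^-$ lies in $Y$, so it has fewer than $J$ vertices, while $|\Gamma_X(v)|\ge4J$. Hence $v$ is $(X,S^-)$-weak. By Lemma 9, there are at most $10\theta_0|S|$ such components.
4. All vertices of $Y$ are light. As $Y$ is not a candidate, it has a light neighbor $w\notin Y$. Then $w\notin U$, so $w\in S^-$. Each light vertex has fewer than $4J$ neighbors in $S\setminus X$, so there are at most $4JK$ such components.

Since $x+5JK\le\theta_0|S|$, the number of valid candidates is within $\theta_0|U|+11\theta_0|S|$ of $\mathrm{cc}(G[U])$.

*Pre-processing.* Sample $O(J^2\log n)$ vertices of $S$, uniformly and independently. For each, find the candidate $C$ that contains it, if there is one. A search truncated at $J+1$ vertices does this with $O(J^2N)$ adjacency tests. Store $C$ and the number $e(C)$ of vertices of $S\setminus C$ that are adjacent to $C$. This takes $\tilde O(1)$ words, and $X$ can now be discarded.

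*Query.* A stored candidate $C$ is valid if and only if the following three conditions hold:

- $C\cap S^-=\emptyset$;
- exactly $e(C)$ vertices of $S^-$ are adjacent to $C$;
- no vertex of $S^+$ is adjacent to $C$.

These conditions can be checked in $\tilde O(K)$ time. A sample scores $1/|C|$ if it lies in a valid candidate $C$, and $0$ otherwise. We return $|S|$ times the mean score. Its expectation is the number of valid candidates, and by Hoeffding's inequality it deviates by at most $\theta_0|S|$ w.h.p.

Finally, $K\le|S|/2$ implies $|S|\le2|U|$. The total error is therefore at most $\theta_0|U|+12\theta_0|S|\le\theta|U|$. ∎

## 3 Multi-scale Construction

We now cover all radii by constrained data structures of total size $\tilde O(n)$.

Scale and translate $P$ into $[0,1)^d$. For $i\le0$, consider the grid of side $2^i$. All these grids share one origin, chosen uniformly from $[0,1)^d$. An *$i$-cell* is a nonempty intersection of $P$ with a cube of this grid. For $i\ge1$ we regard the whole space as one cube, so the only $i$-cell is $P$.

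Cells are nested, and an $i$-cell has diameter at most $2^i\sqrt d$. There are fewer than $2n$ distinct cells, and each is given a representative point. They form a compressed quadtree. It can be built in $\tilde O(n)$ time, and it finds the points' cell in a given grid cube in $\tilde O(1)$ time [13].

Let $\Lambda=2^\ell$ be the least power of two that is at least $100\,d\,n^{C_2}/(\epsilon\gamma)$, where $C_2$ is a large constant. Then $\ell=O(\log n)$.

**Lemma 10.** *(a) W.h.p., for all $i$, any two points in different $i$-cells are at distance at least $2^i/\Lambda$.*

*(b) For any $H\ge1$, there are at most $2nH$ pairs $(j,z)$ such that $z$ is a $j$-cell and is a proper subset of the $(j+H)$-cell containing it.*

**Proof.** (a) For two points at distance $\delta$, let $i^*$ be the least integer with $2^{i^*}>\Lambda\delta$. If they are separated at a level $i$ with $\delta<2^i/\Lambda$, then $i\ge i^*$, so they are separated at level $i^*$. This has probability at most $d\delta/2^{i^*}\le d/\Lambda$. Take a union bound over all pairs.

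(b) Each distinct cell $z\ne P$ has a highest level at which it is a cell. Only that level and the $H-1$ levels below it can qualify. ∎

We will also use a simple perturbation bound. Replacing each point by the representative of its $(i-2\ell)$-cell moves it by at most $2^i\sqrt d/\Lambda^2$. So the MST weight of any union of such cells changes by at most
$$2n\sqrt d\,2^i/\Lambda^2\le\epsilon\,2^{i-1}/\Lambda.\tag{2}$$

Let $\xi=\gamma/8$. A radius $\hat r$ is *aligned* if it is an integer power of $1+\xi$. Its *level* is the largest $i$ with $2^i\sqrt d\le\xi\hat r$. Each level has $O(1/\gamma)$ aligned radii, and $4\hat r\le\Lambda2^i$.

> **Algorithm 4: Multi-Scale$(P)$**
>
> 1. For each aligned $\hat r$, of level $i$, and each $(i+2\ell)$-cell $w$ that contains at least two $i$-cells, do the following. Let $Q$ be the set of representatives of the $(i-2\ell)$-cells in $w$. Build the structure $\mathcal D(\hat r,w)$ of Lemma 4 on $Q$, with radius $\hat r$, fuzziness $\xi$ and $\zeta=\epsilon2^i/\Lambda$.
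> 2. For each distinct cell $u$, store a value $W(u)$. If $|u|=1$, let $W(u)=0$. Otherwise let $i$ be the lowest level at which $u$ is a cell, and let $Q_u$ be the set of representatives of the $(i-2\ell)$-cells in $u$. Let $W(u)$ be a $(1\pm\epsilon)$-estimate of $\mathrm{mst}(Q_u)$.

Step 2 uses the theorem of Czumaj and Sohler [9]: the MST weight of an $m$-point metric space can be estimated within $1\pm\epsilon$, with probability at least $3/4$, in time $m\cdot\mathrm{poly}(\log m,1/\epsilon)$. We take the median of $O(\log n)$ runs.

**Lemma 11.** *Algorithm 4 takes $\tilde O(n^{2-\eta})$ time, and its output has size $\tilde O(n)$. W.h.p., $|W(u)-\mathrm{mst}(u)|\le3\epsilon\,\mathrm{mst}(u)$ for every cell $u$.*

**Proof.** In Step 1, each $(i-2\ell)$-cell is a proper subset of $w$. Lemma 10(b) with $H=4\ell$ therefore gives $\sum|Q|=O(n\ell/\gamma)$. In the same way, $\sum|Q_u|=O(n\ell)$. All these sets can be read off the compressed quadtree in $\tilde O(n)$ time. Since every $Q$ has at most $n$ points, $\sum|Q|^{2-\eta}\le n^{1-\eta}\sum|Q|$, and Lemma 4 gives the time and space bounds.

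In Step 2, $u$ contains at least two $(i-1)$-cells. So $\mathrm{mst}(u)\ge2^{i-1}/\Lambda$ by Lemma 10(a). By (2), $\mathrm{mst}(Q_u)$ is within $\epsilon\,\mathrm{mst}(u)$ of $\mathrm{mst}(u)$, and the claim follows. ∎

## 4 General AMST Query

A constrained structure answers the query unless the weight in the range is too small for its additive error. In that case the range lies inside a single cell, whose weight has been stored.

> **Algorithm 5: Query-AMST$(\mathcal B(q,r))$**
>
> 1. Let $\hat r$ be the least aligned radius that is at least $(1+\xi)r$, and let $i$ be its level. Let $w$ be the set of points of $P$ in the level-$(i+2\ell)$ cube containing $q$. If $w=\emptyset$, return $0$.
> 2. Suppose that $w$ is a single $i$-cell. Return $W(w)$ if its representative is within $(1+\gamma/2)r$ of $q$, and return $0$ otherwise.
> 3. Query $\mathcal D(\hat r,w)$ with $q$. If it reports "empty", return $0$. Otherwise it returns a point $p$ and a number $W$.
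> 4. If $W\ge2^{i-1}/\Lambda$, return $W$. Otherwise return $W(u)$, where $u$ is the $i$-cell containing $p$.

### 4.1 The Analysis of the AMST Algorithms

**Proof of Theorem 2.** Let $B=\mathcal B(q,r)$. The ball $B(1+\gamma)$ has diameter at most $4r\le\Lambda2^i$. So it crosses the grid of level $i+2\ell$ with probability at most $d/\Lambda$. Assume that it does not, so that $P\cap B\subseteq w$. Assume also that the conclusions of Lemmas 4, 10 and 11 hold. With suitable constants, all of this has probability at least $1-1/n$.

We have $\hat r\le(1+\xi)^2r$, and hence
$$\xi\hat r<\gamma r/2,\qquad(1+2\xi)\hat r\le(1+\gamma)r.\tag{3}$$
Recall that an $i$-cell has diameter at most $\xi\hat r$.

**Case 1: the algorithm returns in Step 1 or 2.** If $w$ is empty, so is $P\cap B$. If $w$ is a single $i$-cell, then its diameter is less than $\gamma r/2$. If its representative is within $(1+\gamma/2)r$ of $q$, then $P'=w$ satisfies condition (1) of Definition 1, and Lemma 11 applies. Otherwise $P\cap B=\emptyset$.

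In the remaining cases, let $Q'$ be the set determined by $\mathcal D(\hat r,w)$. Let $P'$ be the union of the $(i-2\ell)$-cells whose representatives lie in $Q'$. These cells have diameter at most $\xi\hat r/\Lambda^2\le\xi r$. So the representative of a point of $P\cap B$ is within $\hat r$ of $q$, which gives $P\cap B\subseteq P'$. By (3), $P'\subseteq B(1+\gamma)$. In particular, the answer in Step 3 is correct when $Q'$ is empty.

Now let $Q'$ be nonempty, and put $M=\mathrm{mst}(Q')$ and $b=2^i/\Lambda$. Lemma 4 and (2) give
$$|W-M|\le\epsilon M+\epsilon b,\qquad|M-\mathrm{mst}(P')|\le\epsilon b.$$

**Case 2: $W\ge b/2$.** As $\epsilon\le1/8$, the first inequality gives $M\ge b/3$. Hence $|W-\mathrm{mst}(P')|\le7\epsilon M$ and $M\le\mathrm{mst}(P')/(1-3\epsilon)$. It follows that $|W-\mathrm{mst}(P')|\le12\epsilon\,\mathrm{mst}(P')$.

**Case 3: $W<b/2$.** The first inequality now gives $M<b$. So any two points of $Q'$ are at distance less than $b$, and by Lemma 10(a) they all lie in the $i$-cell $u$. Thus $P\cap B\subseteq P'\subseteq u$. Since $p\in u$ is within $(1+\xi)\hat r$ of $q$, (3) gives $u\subseteq B(1+\gamma)$. So $u$ satisfies condition (1) of Definition 1, and Lemma 11 applies.

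In every case the output is a $(12\epsilon,\gamma)$-AMST, and we replace $\epsilon$ by $\epsilon/12$.

**Pre-processing Time and Space.** Lemma 11 and the dimension reduction give time $\tilde O(dn+n^{2-\eta})$ and size $\tilde O(n+d)$, where $d$ is the original dimension.

**Query Time.** A query maps $q$ to low dimension, locates $O(1)$ cells, and makes at most one constrained query. This takes $\tilde O(d+n^{1-\eta})$ time. The fuzziness was divided only by absolute constants, so $\eta=\Omega(\gamma^2)$. ∎

## 5 Stable Range Aggregate Query

**Proof of Theorem 3.** Apply Lemma 6 with $V=P$, each point being its own key. We work in the original dimension, which multiplies the costs of that lemma by $d$. For each $S\in\mathcal S$, store $|S|$ and an estimate of $F(S)$.

Given a query, let $P'=(S\setminus S^-)\cup S^+$. This set contains $P\cap B$ and is contained in $B(1+\gamma)$.

If $|S|<2K/\epsilon$, list $P'$ and run the estimator on it. This set has $\tilde O(n^{1-\eta})$ points.

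Otherwise return the stored estimate. By stability, $|F(S)-F(P')|\le K\le\epsilon|S|/2$. Also $|S|\le2|P'|$. So the additive error is at most $\frac32\epsilon|S|\le3\epsilon|P'|$. ∎

For example, let $F(X)$ be the size of a maximum matching in the graph that joins the points of $X$ within a given distance. This function is stable. Behnezhad's algorithm [3] meets the hypothesis with $\alpha=2$ and $T(m)=\tilde O(dm)$, so the query time is $\tilde O(dn^{1-\eta})$.

## A Appendix

### A.1 Proof of Lemma 5

Let $w=\lambda/\sqrt d$ and $\mu=w/(d+1)$. For $j=0,\dots,d$, take the grid of side $w$ shifted by $j\mu(1,\dots,1)$. Call a point *deep* in a grid if it is at distance at least $\mu/2$ from all hyperplanes of that grid.

In each coordinate, the hyperplanes of the $d+1$ grids together are spaced $\mu$ apart. So each coordinate prevents a point from being deep in at most one grid, and every point is deep in some grid. The class of a point consists of the first such grid and the cube of that grid containing the point. Classes have diameter at most $\lambda$.

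Two points that are deep in the same grid and lie in different cubes are at distance at least $\mu$. Hence a set of diameter less than $\mu$ meets at most $d+1$ classes of $\Pi_\lambda$. The same holds for $\Pi_{\lambda_0}$, since $\lambda_0\ge\lambda$. So such a set meets at most $(d+1)^2$ classes of the common refinement.

Doubling the MST of $Y$ gives a closed walk of length $2\,\mathrm{mst}(Y)$ through $Y$. Cut it into $\lfloor2\,\mathrm{mst}(Y)/\mu\rfloor+1$ arcs of equal length. Each arc has length less than $\mu$. Therefore $Y$ meets at most
$$(d+1)^2\Big(1+\frac{2(d+1)\sqrt d\ \mathrm{mst}(Y)}{\lambda}\Big)\le\Phi\Big(1+\frac{\mathrm{mst}(Y)}{\lambda}\Big)$$
classes. ∎

### A.2 Proof of Claim 8

Fix $g$ and let $u=\langle g,x-x'\rangle/r$. Over the choice of $b$, the two bits differ with probability equal to the distance from $u$ to the nearest even integer. This function has the Fourier series
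$$\frac12-\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos(\pi ju)}{j^2}.$$
As $u$ is Gaussian with mean $0$ and variance $s^2$, we get
$$\varphi(s)=\frac12-\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{e^{-\pi^2j^2s^2/2}}{j^2}.$$
Hence, for $s>0$,
$$\varphi'(s)=4s\sum_{j\ge1\text{ odd}}e^{-\pi^2j^2s^2/2}>0.$$
For $s\in[1,2]$, the first term alone is at least $4e^{-2\pi^2}$. ∎
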